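\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\df}{\operatorname{def}}
\newcommand{\dfl}{\operatorname{def}_{\mathrm{loc}}}
\newcommand{\dfc}{\operatorname{def}_{\mathrm{c}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The maximum deficiency of interval non-edge-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring by integers is an interval coloring if the colors at
each vertex are consecutive. The deficiency of a graph is the least number of
pendant edges whose attachment makes the graph interval colorable. In 1999
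Giaro, Kubale and Ma{\l}afiejski found graphs whose deficiency approaches the
number of vertices, and Bouchard, Hertz and Desaulniers conjectured that it
never exceeds this number. In this paper we disprove the conjecture and show
that the maximum deficiency of a graph with $n$ vertices is $(1/4+o(1))n^2$.
The same formula holds for the cyclic deficiency, which disproves a conjecture
of Asratian, Casselgren and Petrosyan. More generally, a graph with $n$
vertices and maximum degree $\Delta$ has deficiency at most
$(1/4+o(1))\Delta n$ and local deficiency at most $(1/2+o(1))\Delta$. Both
constants are best possible, even for bipartite graphs of arbitrarily large
girth.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. We write $V(G)$, $E(G)$ and
$\Delta(G)$ for the vertex set, the edge set and the maximum degree of a graph
$G$, and $d_G(v)$ or $d(v)$ for the degree of a vertex $v$.

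Let $\alpha$ be a proper edge-coloring of $G$ by integers, and let
$S(v,\alpha)$ be the set of colors at $v$. The coloring is an \emph{interval
coloring} if every $S(v,\alpha)$ consists of consecutive integers. In general,
the number of colors skipped at a non-isolated vertex $v$ is
\[
\df(v,\alpha)=\max S(v,\alpha)-\min S(v,\alpha)+1-d(v),
\]
and we put $\df(v,\alpha)=0$ if $v$ is isolated. The \emph{deficiency} and the
\emph{local deficiency} of $G$ are
\[
\df(G)=\min_\alpha\sum_{v\in V(G)}\df(v,\alpha),\qquad
\dfl(G)=\min_\alpha\max_{v\in V(G)}\df(v,\alpha).
\]
Equivalently, $\df(G)$ is the least number of pendant edges that must be
attached to $G$ to obtain an interval colorable graph. A proper edge-coloring
with colors $1,\ldots,t$ is a \emph{cyclic interval coloring} if the colors at
each vertex are consecutive modulo $t$. The \emph{cyclic deficiency} $\dfc(G)$
is the least number of pendant edges that must be attached to $G$ to obtain a
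graph with such a coloring for some $t$. Clearly, $\dfc(G)\le\df(G)$.

Interval colorings go back to Asratian and Kamalian \cite{AK}. They model
timetables in which nobody has to wait, and $\df(G)$ is the least possible
total waiting time. Even a bipartite graph may have no interval coloring.
Sevast'janov \cite{Sev} published the first example, and others are due to
Erd\H{o}s, Hertz, de Werra and Ma{\l}afiejski (see \cite{GKM,JT}). Petrosyan
and Khachatrian \cite{PK} developed these examples into general constructions
based on fat triangles, projective planes, trees and subdivisions.

How far from being interval colorable can a graph be? Giaro, Kubale and
Ma{\l}afiejski \cite{GKM} showed that the ratio $\df(G)/|V(G)|$ can be
arbitrarily close to $1$ for bipartite graphs. This led Bouchard, Hertz and
Desaulniers to the following conjecture.

\begin{conjecture}[\cite{BHD}]\label{conj1}
Every graph $G$ satisfies $\df(G)\le|V(G)|$.
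\end{conjecture}

The deficiency has since been determined or estimated for various classes,
including regular graphs \cite{Sch}, outerplanar graphs \cite{Kha} and complete
multipartite graphs \cite{DMP}; see also \cite{PK2}. Asratian, Casselgren and
Petrosyan proposed a weaker statement.

\begin{conjecture}[\cite{ACP}]\label{conj2}
Every graph $G$ satisfies $\dfc(G)\le|V(G)|$.
\end{conjecture}

They verified it for graphs of maximum degree at most $5$ and for bipartite
graphs of maximum degree at most $8$. Recently Casselgren and Petrosyan
\cite{CP} introduced the local deficiency and showed that it can grow linearly
with the maximum degree. Their paper still records Conjecture~\ref{conj1} as a
conjecture. As for general upper bounds, the classical tool is Vizing's theorem
\cite{Viz}: every graph has a proper edge-coloring with $\Delta(G)+1$ colors.
It gives $\dfl(G)\le\Delta(G)$ and $\df(G)\le\Delta(G)|V(G)|$.

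In the present paper we show that both conjectures fail by a factor of order
$|V(G)|$, and we find the correct bounds asymptotically.

\begin{theorem}\label{main}
Over all graphs $G$ with $n$ vertices,
\[
\max\df(G)=\left(\tfrac14+o(1)\right)n^2
\qquad\text{and}\qquad
\max\dfc(G)=\left(\tfrac14+o(1)\right)n^2 .
\]
\end{theorem}

The upper bounds are special cases of the following result.

\begin{theorem}\label{upper}
There is a constant $C$ such that every graph $G$ with maximum degree $\Delta$
satisfies
\[
\df(G)\le\left(\frac\Delta4+C\Delta^{4/5}\right)|V(G)|
\qquad\text{and}\qquad
\dfl(G)\le\frac\Delta2+C\Delta^{4/5}.
\]
\end{theorem}

Neither leading constant can be lowered by forbidding odd cycles or short
cycles.

\begin{theorem}\label{girth}
For every $\eta>0$ there is $\Delta_0$ such that, for all $\Delta\ge\Delta_0$
and all $g$, some bipartite graph $G$ with maximum degree $\Delta$ and girth
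greater than $g$ satisfies
\[
\df(G)\ge\left(\tfrac14-\eta\right)\Delta|V(G)|
\qquad\text{and}\qquad
\dfl(G)\ge\left(\tfrac12-\eta\right)\Delta .
\]
\end{theorem}

Section 2 contains the constructions. Like those in \cite{GKM,PK,Sev}, they use
a vertex of large degree to force many different colors. The earlier arguments
then follow one short path between the two extreme colors. We use expansion to
find disjoint pairs of conflicting vertices which cover almost the whole graph.
That slowly varying functions on expanders are concentrated is a classical fact
\cite{AM}, and random graphs were applied to interval colorings in \cite{Ax} to
bound the interval coloring thickness from below. Section 3 contains the proof
of Theorem~\ref{upper}, which is the longer part of the argument. Our results
are asymptotic, and they do not settle the question of Jensen and Toft
\cite{JT} on bipartite graphs of small maximum degree.

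\section{Graphs with large deficiency}

For a graph $H$, let $H^+$ be obtained from $H$ by adding a new vertex $u$
adjacent to all vertices of $H$. Given a proper edge-coloring $\alpha$ of $H^+$
and a vertex $v$ of $H$, put
\[
c(v)=\alpha(uv),\qquad \ell(v)=\max S(v,\alpha)-\min S(v,\alpha).
\]
The numbers $c(v)$ are distinct. If $vw\in E(H)$, then the color of $vw$ is
within $\ell(v)$ of $c(v)$ and within $\ell(w)$ of $c(w)$. Thus
\begin{equation}\label{basic}
\df(v,\alpha)=\ell(v)-d_H(v),\qquad
|c(v)-c(w)|\le\ell(v)+\ell(w)\quad\text{for } vw\in E(H).
\end{equation}

\subsection{Counterexamples by hypercubes}

We begin with an explicit example. Harper \cite{Har} proved that if the
vertices of the $k$-dimensional cube $Q_k$ are labeled by distinct integers
$c(v)$, then
\[
\sum_{vw\in E(Q_k)}|c(v)-c(w)|\ge2^{k-1}(2^k-1).
\]

\begin{proposition}
For every $k\ge1$, $\df(Q_k^+)\ge2^{k-1}(2^k-1)/k-k2^k$.
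\end{proposition}

\begin{proof}
Summing the inequality in (\ref{basic}) over the edges of $Q_k$ gives
$k\sum_v\ell(v)\ge2^{k-1}(2^k-1)$. It remains to use
$\df(v,\alpha)=\ell(v)-k$ for the $2^k$ vertices of the cube.
\end{proof}

In particular, $Q_7^+$ has $129$ vertices and deficiency at least $266$, so
Conjecture~\ref{conj1} is false.

\subsection{Counterexamples by expanders}

\begin{lemma}\label{exp1}
Let $\varepsilon>0$ and $D=2/\varepsilon^2$. For all large $N$ there is a graph
$H$ with $N$ vertices and at most $DN$ edges in which any two disjoint sets of
at least $\varepsilon N$ vertices are joined by an edge.
\end{lemma}

\begin{proof}
Include each edge independently with probability $D/N$. The probability that
some two disjoint sets of at least $\varepsilon N$ vertices are not joined is
at most $4^Ne^{-\varepsilon^2DN}=o(1)$. By Markov's inequality, there are at
most $DN$ edges with probability at least $1/2$.
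\end{proof}

\begin{theorem}\label{cyclic}
There are graphs $G_n$ with $n$ vertices such that
$\dfc(G_n)\ge(1/4-o(1))n^2$.
\end{theorem}

\begin{proof}
Fix an integer $q\ge3$. Let $H$ be given by Lemma~\ref{exp1} for
$\varepsilon=1/q^2$ and $N=n-1$. Suppose that after attaching $p(v)$ pendant
edges at each vertex $v$ of $H^+$ we obtain a graph with a cyclic interval
coloring modulo $t$. For $v\in V(H)$, let $c(v)$ be the color of $uv$ and let
$\lambda(v)=d_H(v)+p(v)$. The colors at $v$ are $\lambda(v)+1$ consecutive
residues. Hence, for each $vw\in E(H)$, the cyclic distance between $c(v)$ and
$c(w)$ is at most $\lambda(v)+\lambda(w)$.

List the vertices of $H$ in increasing order of $c$, and let
$B_1,\ldots,B_{2q}$ be the first $2q$ consecutive blocks of
$s=\lfloor N/(2q)\rfloor$ vertices. Let $1\le i\le q$, $v\in B_i$ and
$w\in B_{i+q}$. Each of the two arcs between $c(v)$ and $c(w)$ contains the
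colors of $q-1$ entire blocks, so their cyclic distance is at least $(q-1)s$.

A maximal matching of $H$ between $B_i$ and $B_{i+q}$ leaves fewer than
$\varepsilon N$ vertices uncovered in each of the two blocks. These $q$
matchings are vertex-disjoint. Therefore
\[
\sum_{v\in V(H)}\lambda(v)\ge q(s-\varepsilon N)(q-1)s
=\left(1-\frac1q\right)\left(1-\frac2q\right)\frac{N^2}{4}-O(N).
\]
Since $\sum_v d_H(v)\le2DN$, the same lower bound holds for $\sum_vp(v)$, with
an implied constant depending only on $q$. As $q$ is arbitrary, the theorem
follows.
\end{proof}

\subsection{Bipartite counterexamples of large girth}

Let $H$ be a bipartite graph with parts $A$ and $B$ of size $N$, and let
$\Delta$ divide $N$. Fix partitions of $A$ and of $B$ into \emph{groups} of
size $\Delta$. Let $H^{(\Delta)}$ be obtained by adding, for each group, a new
vertex adjacent to all vertices of that group. This graph is bipartite and has
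$2N(1+1/\Delta)$ vertices. We say that $H$ is \emph{$\varepsilon$-joined} if
any two sets $S\subseteq A$ and $T\subseteq B$ of size at least $\varepsilon N$
are joined by an edge.

\begin{lemma}\label{exp2}
For every $\varepsilon>0$ there is $D$ such that, for all large $N$, there is
an $\varepsilon$-joined bipartite graph $H$ with parts of size $N$ and
$\Delta(H)\le D$. Moreover, if $\Delta$ and $g$ are fixed and $N$ is a
sufficiently large multiple of $\Delta$, then $H$ can be chosen so that
$H^{(\Delta)}$ has girth greater than $g$.
\end{lemma}

\begin{proof}
Put $a=16/\varepsilon^2$ and $D=2(a^2+a)$. Include each edge between $A$ and
$B$ independently with probability $a/N$. Two sets of size at least
$\varepsilon N$ span at least $16N$ edges in expectation. By Chernoff's bound,
they span fewer than $8N$ edges with probability at most $e^{-2N}$. There are
at most $4^N$ pairs of sets, so with probability $1-o(1)$ every pair spans at
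least $8N$ edges.

The number of edges incident to vertices of degree greater than $D$ is at most
$\sum_vd_H(v)^2/D$. Its expectation is at most $2N(a^2+a)/D=N$, so it is at
most $2N$ with probability at least $1/2$.

Every cycle of $H^{(\Delta)}$ contains an edge of $H$. Going around the cycle,
each edge of $H$ begins in the group in which the preceding edge of $H$ ends.
Hence there are at most $(2N\Delta)^j$ potential cycles with exactly $j$ edges
of $H$, and each is present with probability $(a/N)^j$. For fixed $\Delta$ and
$g$, the expected number of cycles of length at most $g$ is therefore bounded,
and with probability $1-o(1)$ there are at most $N$ of them.

Choose an outcome with these properties. Delete all edges of $H$ at vertices of
degree greater than $D$ and, for the second assertion, one edge of $H$ from
each short cycle. At most $3N$ edges are deleted, so the remaining graph is
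$\varepsilon$-joined.
\end{proof}

\begin{lemma}\label{bip}
Let $0<\varepsilon<1/2$, and let $H$ be $\varepsilon$-joined with
$\Delta(H)\le D$. Then
\[
\df(H^{(\Delta)})\ge\frac{N}{2\Delta}\left((1-2\varepsilon)^2\Delta^2-1\right)-2DN,
\qquad
\dfl(H^{(\Delta)})\ge\frac{(1-2\varepsilon)\Delta-1}{2}-D.
\]
\end{lemma}

\begin{proof}
Consider a proper edge-coloring $\alpha$ of $H^{(\Delta)}$. For $v\in A\cup B$,
let $c(v)$ be the color of the edge joining $v$ to the new vertex of its group,
and define $\ell(v)$ as before. Then (\ref{basic}) holds, and $c$ is injective
on every group.

Order $A\cup B$ by nondecreasing $c$. Let $L$ be the first $N$ vertices and $U$
the last $N$, and let $\mu$ be the largest value of $c$ on $L$. We have
$|A\cap L|=|B\cap U|$ and $|A\cap U|=|B\cap L|$. Take a maximal matching of $H$
between each of these two pairs of sets. Together they cover a set $W$ of at
least $2(1-2\varepsilon)N$ vertices. The number $\mu$ lies between the values
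of $c$ at the two ends of every matching edge. By (\ref{basic}),
\[
\sum_{v\in W}\ell(v)\ge\sum_{v\in W}|c(v)-\mu| .
\]
A group with $x$ vertices in $W$ contributes at least
$\lfloor x^2/4\rfloor\ge(x^2-1)/4$ to the right-hand side, because its values
of $c$ are distinct integers. There are $2N/\Delta$ groups, and the average of
$x$ is at least $(1-2\varepsilon)\Delta$. The first inequality follows from
convexity and $\sum_vd_H(v)\le2DN$.

For the second inequality, put $s=\lceil\varepsilon N\rceil$. Let $a^-$ and
$a^+$ be the $s$th smallest and the $s$th largest value of $c$ on $A$, counted
with multiplicity. Define $b^-$ and $b^+$ similarly for $B$. At least
$N-2s+2\ge(1-2\varepsilon)N$ vertices of $A$ have values in $[a^-,a^+]$, and
each value occurs at most $N/\Delta$ times on $A$. Thus
$a^+-a^-\ge(1-2\varepsilon)\Delta-1$, and the same holds for $b^+-b^-$.
Interchanging $A$ and $B$ if necessary, we get
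$b^+-a^-\ge(1-2\varepsilon)\Delta-1$. Since $H$ is $\varepsilon$-joined, it has
an edge $vw$ with $c(v)\le a^-$ and $c(w)\ge b^+$. By (\ref{basic}), one of
$\df(v,\alpha)$ and $\df(w,\alpha)$ is at least $(b^+-a^-)/2-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Choose $\varepsilon$ small in terms of $\eta$, take $D$ from Lemma~\ref{exp2},
and choose $\Delta_0>D+1$ large in terms of $D$ and $\eta$. For
$\Delta\ge\Delta_0$, the second part of Lemma~\ref{exp2} gives a bipartite
graph $H^{(\Delta)}$ with maximum degree $\Delta$, girth greater than $g$ and
$2N(1+1/\Delta)$ vertices. Now apply Lemma~\ref{bip}.
\end{proof}

We may also take $\Delta=N$ in Lemma~\ref{bip}, using the first part of
Lemma~\ref{exp2}. The resulting graph has $2N+2$ vertices. Adding an isolated
vertex when $n$ is odd, we obtain the following.

\begin{corollary}\label{bipn}
There are bipartite graphs with $n$ vertices and deficiency at least
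$(1/8-o(1))n^2$.
\end{corollary}

\section{Upper bounds on the deficiency}

We divide the colors into blocks and assign the edges to blocks at random. Each
edge is placed by its endpoint of smaller degree. Seen from the other endpoint
$w$, it is uniformly distributed over a central range of about $d(w)$ colors.
Each vertex correlates the placements it controls, so that they stay close
together. We shall show that, up to a small error, the expected number of
colors skipped at $v$ is at most
\[
\frac{\Delta+d^+(v)-d^-(v)}{4},
\]
where $d^+(v)$ edges are placed by $v$ and $d^-(v)$ edges are placed by its
neighbors. The terms $d^+(v)-d^-(v)$ cancel when we sum over all vertices.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{flow}
Let $z<K$ be positive integers, let $0<m\le z/2$, and put
\[
Q(x)=\max\left\{\frac{2m}{x},\ 1-\frac{x-m}{K}\right\}\qquad(z\le x\le K).
\]
Let $J$ be a random integer in $[z,K]$ with $\Prob(J\ge j)=Q(j-1)$ for
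$z<j\le K$. Then for every integer $r$ with $z<r\le K$ there are numbers
$f_r(i,j)\ge0$, where $z\le i\le K$ and $z<j\le r$, such that
\[
f_r(i,j)=0\ \text{ if } j>i,\qquad f_r(i,j)\le\frac1{2m},\qquad
\sum_jf_r(i,j)\le1,\qquad \E f_r(J,j)=\frac1r .
\]
\end{lemma}

\begin{proof}
The function $Q$ is nonincreasing with values in $[0,1]$, so $J$ exists. Also,
$\Prob(J>x)\ge Q(x)$ for $z\le x<K$.

Form a network with a node for each value $i$ of $J$ and a node for each
integer $j\in(z,r]$. Join the source to $i$ with capacity $\Prob(J=i)$, join
$i$ to each $j\le i$ with capacity $\Prob(J=i)/(2m)$, and join $j$ to the sink
with capacity $1/r$. If a flow saturates all arcs into the sink, then dividing
its value on the arc $ij$ by $\Prob(J=i)$ gives $f_r(i,j)$. (Put $f_r(i,j)=0$
when $\Prob(J=i)=0$.) By the max-flow min-cut theorem, such a flow exists if
\begin{equation}\label{cut}
\E\min\left\{1,\frac{|\{j\in A:j\le J\}|}{2m}\right\}\ge\frac{|A|}{r}
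\end{equation}
for every set $A$ of integers in $(z,r]$.

For fixed $a=|A|$, the left-hand side is smallest when $A=\{s+1,\ldots,r\}$
with $s=r-a$. In that case it equals
\[
\frac1{2m}\int_s^{s+\min\{a,2m\}}\Prob(J>x)\,dx
\ \ge\ \frac1{2m}\int_s^{s+\min\{a,2m\}}Q(x)\,dx .
\]
If $a\le2m$, then $Q(x)\ge2m/r$ gives the lower bound $a/r$. If $a>2m$, then
$Q(x)\ge1-(x-m)/K$ gives the lower bound $1-s/K\ge1-s/r=a/r$. This proves
(\ref{cut}).
\end{proof}

\begin{lemma}\label{calc}
Let $0\le m\le h\le k\le1$ and $k>0$. Put $z=\max\{k,\min\{2h,1\}\}$, and
suppose that $m=0$ if $z=1$. Then
\[
\Phi:=\int_k^z\left(\frac mz+\frac{h-m}{x}\right)dx
+\int_z^1\max\left\{\frac mx,\frac{1-x+m}{2}\right\}dx
\ \le\ \frac{1-k}{4}+\frac h2 .
\]
\end{lemma}

\begin{proof}
We consider three cases.

\emph{Case 1: $2h\le k$.} Here $z=k\ge2m$. For $2m\le x\le1$ we have
$m/x\le m+(1-x)/2$. Hence $\Phi\le(1-k)^2/4+h(1-k)$. The required bound follows
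from
\[
h\left(\frac12-k\right)\le h\,\frac{1-k}{2}\le\frac{k(1-k)}{4}.
\]

\emph{Case 2: $k<2h<1$.} Here $z=2h$. Since $\Phi$ is a convex function of $m$,
it suffices to consider $m=0$ and $m=h$.

If $m=0$, then $\Phi=h\ln(2h/k)+(1-2h)^2/4$, and we need
\[
h\ln\frac{2h}{k}+\frac k4\le\frac{3h}{2}-h^2 .
\]
The left-hand side is convex in $k\in[h,2h]$. Its values at the endpoints are
$(\ln2+1/4)h$ and $h/2$, both less than $h$. The right-hand side is greater
than $h$, because $h<1/2$.

If $m=h$, then $\Phi=h-k/2+\Psi$, where
\[
\Psi=\int_{2h}^1\max\left\{\frac hx,\frac{1-x+h}{2}\right\}dx .
\]
As $k\ge h$, it is enough to show that $\Psi\le(1-h)/4$. The function
$\psi(x)=h/x-(1-x+h)/2$ is convex, $\psi(2h)=\psi(1)=h/2$, and
\[
\Psi=\frac{1-2h}{4}+\int_{2h}^1\max\{\psi(x),0\}\,dx .
\]
Suppose that $\psi$ vanishes at some $x_0\in[2h,1]$. Then $\max\{\psi,0\}$ lies
below the two segments joining $(x_0,0)$ to $(2h,h/2)$ and to $(1,h/2)$. The
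last integral is therefore at most $h/4$, as required. Otherwise $\psi>0$ on
$[2h,1]$, so $\Psi=h\ln(1/(2h))$. Using $h\ln(A/h)\le A/e$ for $A>0$, we get
\[
\Psi+\frac h4=h\ln\frac{e^{1/4}}{2h}\le\frac{e^{-3/4}}{2}<\frac14 .
\]

\emph{Case 3: $k<2h$ and $2h\ge1$.} Here $z=1$, $m=0$, $k\ge1/2$ and
$\Phi=h\ln(1/k)$. The inequality $h\ln(1/k)\le(1-k)/4+h/2$ is linear in $h$. It
holds at $h=0$, and it holds at $h=k$ because
$k\ln(1/k)\le1/e<3/8\le(1+k)/4$. So it holds for all $h\in[0,k]$.
\end{proof}

\subsection{Placing the edges at one vertex}

Let $G$ be a graph with maximum degree $\Delta$ and without isolated vertices.
Fix a positive integer $K$ and put $\tau=\Delta/K$. Order the vertices by
nondecreasing degree. If $vw\in E(G)$ and $v$ precedes $w$, we call $vw$
\emph{upward} at $v$ and \emph{downward} at $w$. Let $d^+(v)$ and $d^-(v)$ be
the numbers of upward and downward edges at $v$, and put
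\[
k(v)=\lceil d(v)/\tau\rceil,\qquad h(v)=\lceil d^+(v)/\tau\rceil .
\]
The \emph{rank} of an edge $e$ is $r(e)=k(w)$, where $w$ is its later endpoint.
Thus downward edges at $v$ have rank $k(v)$, and upward edges at $v$ have rank
between $k(v)$ and $K$.

The \emph{slots} are the integers $-K,\ldots,-1,1,\ldots,K$, in this order. The
\emph{level} of a slot $j$ is $|j|$. Each slot will later become a block of
about $\tau/2$ colors.

\begin{lemma}\label{plan}
Let $v\in V(G)$, $k=k(v)$ and $h=h(v)$. There are a random variable $\omega_v$,
a set $I(v)$ of consecutive slots determined by $\omega_v$, and, for each
upward edge $e$ at $v$, a probability distribution $p_e(\cdot\mid\omega_v)$ on
$I(v)$, with the following properties.
\begin{enumerate}
\item[(i)] $I(v)$ contains all slots of level at most $k$, and
$|I(v)|\le K+2k$.
\item[(ii)] $\E\,p_e(j\mid\omega_v)$ equals $1/(2r(e))$ if $|j|\le r(e)$, and
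equals $0$ otherwise.
\item[(iii)] For every value of $\omega_v$ and every slot $j$,
\[
\frac{d^-(v)}{2k}\,\mathbf 1_{|j|\le k}+\sum_e p_e(j\mid\omega_v)\le\frac\tau2,
\]
where the sum is over the upward edges at $v$.
\item[(iv)] $\frac12\E|I(v)|\le k+\frac{K-k}{4}+\frac h2+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=\max\{k,\min\{2h,K\}\}$. Since $h\le k$, we have $k\le z\le2k$. Call an
upward edge at $v$ \emph{far} if its rank exceeds $z$, and \emph{near}
otherwise. Define the real number $m$ so that there are exactly $m\tau$ far
edges. Then $0\le m\le h$, and there are at most $(h-m)\tau$ near edges. If
$z=K$, then $m=0$. If $z<K$, then $z\ge2h\ge2m$.

\emph{The set $I(v)$.} Let $\omega_v=(\sigma,J,Y)$ consist of three independent
random variables. The sign $\sigma\in\{-1,1\}$ is uniform. The integer
$J\in[z,K]$ satisfies $\Prob(J\ge j)=Q(j-1)$ for $z<j\le K$, where $Q$ is given
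by the formula in Lemma~\ref{flow}, also when $m=0$. To define $Y$, put
\[
T(x)=\frac mz+\frac{h-m}{x}\qquad(k\le x\le z).
\]
If $z>k$, then $z\le2h$, so $T$ is nonincreasing and
$1/2\le h/z\le T(x)\le h/k\le1$. Let $Y\in[k,z]$ be an integer with
$\Prob(Y\ge j)=2T(j-1)-1$ for $k<j\le z$. In particular, $J=K$ if $z=K$, and
$Y=k$ if $z=k$. Define
\[
I(v)=\{\sigma j:1\le j\le J\}\cup\{-\sigma j:1\le j\le Y\}.
\]
Property (i) is immediate. Whether a slot of level $j\in(k,z]$ belongs to
$I(v)$ depends only on $\sigma$ and $Y$, and the probability of this event is
\[
\tfrac12+\tfrac12\bigl(2T(j-1)-1\bigr)=T(j-1).
\]

\emph{The distributions.} For an integer $\rho\in[k,z]$, define a distribution
$\pi_\rho$ on $I(v)$, depending on $\sigma$ and $Y$, as follows. Each slot of
$I(v)$ of level $j\in(k,\rho]$ receives probability $1/(2\rho\,T(j-1))$. These
probabilities add up to at most $2(\rho-k)/\rho$, which is at most $1$ because
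$\rho\le2k$. The remaining probability is divided equally among the $2k$ slots
of level at most $k$. After averaging over $\sigma$ and $Y$, each slot of level
in $(k,\rho]$ has probability $1/(2\rho)$. Hence the average of $\pi_\rho$ is
uniform on the $2\rho$ slots of level at most $\rho$.

For a near edge $e$, let $p_e=\pi_{r(e)}$. For a far edge $e$ of rank $r$, take
$f_r$ from Lemma~\ref{flow}. Give probability $f_r(J,j)$ to the slot $\sigma j$
for $z<j\le r$, and distribute the remaining probability according to $\pi_z$.

\emph{Property (ii).} For near edges this has just been shown. For a far edge
of rank $r$, a slot of level in $(z,r]$ has average probability $1/(2r)$. The
remaining probability depends only on $J$ and has expectation $z/r$. Since $J$
is independent of $(\sigma,Y)$, each slot of level at most $z$ has average
probability $(z/r)/(2z)=1/(2r)$.

\emph{Property (iii).} At a slot of level at most $k$, every edge at $v$
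contributes at most $1/(2k)$, and the total is at most $d(v)/(2k)\le\tau/2$. At
a slot of level $j\in(k,z]$, only far edges and near edges of rank at least $j$
contribute. Their total is at most
\[
\frac{m\tau}{2z\,T(j-1)}+\frac{(h-m)\tau}{2j\,T(j-1)}
=\frac\tau2\cdot\frac{T(j)}{T(j-1)}\le\frac\tau2 .
\]
At a slot of level greater than $z$, only the $m\tau$ far edges contribute,
each at most $1/(2m)$.

\emph{Property (iv).} The functions $T$ and $Q$ are nonincreasing and at most
$1$ on the ranges where they are used. Therefore
\begin{align*}
\frac12\E|I(v)|=\frac{\E J+\E Y}{2}
&=k+\sum_{k<j\le z}T(j-1)+\frac12\sum_{z<j\le K}Q(j-1)\\
&\le k+2+\int_k^zT(x)\,dx+\frac12\int_z^KQ(x)\,dx .
\end{align*}
The last two terms add up to $K\Phi$, where $\Phi$ is the quantity in
Lemma~\ref{calc} for the parameters $m/K$, $h/K$ and $k/K$. That lemma gives
(iv).
\end{proof}

\subsection{Coloring the graph}

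We use two standard tools; see \cite{AS}. By Hoeffding's inequality, a sum of
at most $\Delta$ independent indicator variables exceeds its mean by more than
$s$ with probability at most $e^{-2s^2/\Delta}$. By the Lov\'asz Local Lemma,
if each of finitely many events has probability at most $p$ and is mutually
independent of all but at most $D$ of the others, and if $ep(D+1)\le1$, then
with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $G$ has no isolated vertices. We may also assume that
$\Delta$ is large, since Vizing's theorem covers bounded $\Delta$ after
increasing $C$. Put $K=\lceil\Delta^{1/5}\rceil$, so that
$\tau\le\Delta^{4/5}$.

Choose the variables $\omega_v$ of Lemma~\ref{plan} independently for all
vertices. Then assign a slot to each edge $e$, independently, according to
$p_e(\cdot\mid\omega_v)$, where $v$ is the earlier endpoint of $e$. By (i) and
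(ii), all edges at a vertex $v$ are assigned to slots in $I(v)$.

Fix a vertex $v$ and a slot $j$, and condition on $\omega_v$. Since $G$ is
simple, the downward edges at $v$ have distinct earlier endpoints. Hence the
slots of all edges at $v$ are conditionally independent. By (ii), each downward
edge is uniformly distributed on the slots of level at most $k(v)$. By (iii),
the expected number of edges at $v$ in slot $j$ is at most $\tau/2$.

Call $v$ \emph{overloaded} if some slot receives more than
$\tau/2+\Delta^{3/5}$ edges at $v$. By Hoeffding's inequality, this has
probability at most
\[
p=2K\exp(-2\Delta^{1/5}).
\]

Divide $2Kb$ consecutive colors into blocks of
$b=\lfloor\tau/2+\Delta^{3/5}\rfloor+1$ consecutive colors, one block for each
slot, in the order of the slots. Set aside all edges incident to overloaded
vertices. By Vizing's theorem, the remaining edges in each slot can be properly
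colored with the block of that slot. Color the edges set aside properly with
the next $\Delta+1$ colors. Let $\alpha$ be the resulting proper edge-coloring
of $G$.

Call $v$ \emph{good} if neither $v$ nor any of its neighbors is overloaded. The
colors at a good vertex $v$ lie in $|I(v)|$ consecutive blocks, so
\begin{equation}\label{good}
\df(v,\alpha)\le b|I(v)|-d(v)=\frac\tau2|I(v)|-d(v)+O(\Delta^{4/5}).
\end{equation}
Here and below the implied constants are absolute. Note that
$b|I(v)|-d(v)\ge0$ for every vertex, by (i).

\emph{The local deficiency.} The event that $v$ is overloaded is mutually
independent of the corresponding events for all vertices at distance at least
$3$ from $v$. At most $\Delta^2$ other vertices lie within distance $2$, and
$ep(\Delta^2+1)\le1$ for large $\Delta$. By the Local Lemma, there is an
outcome in which all vertices are good. By (\ref{good}) and (i), every vertex
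then satisfies
\[
\df(v,\alpha)\le\frac{\tau K}{2}+\tau k(v)-d(v)+O(\Delta^{4/5})
=\frac\Delta2+O(\Delta^{4/5}).
\]

\emph{The deficiency.} We return to the unconditioned random experiment. A
vertex fails to be good with probability at most $(\Delta+1)p$, and in every
outcome $\df(v,\alpha)\le2Kb+\Delta+1=O(\Delta)$. So this event contributes
$O(1)$ to $\E\df(v,\alpha)$. We have $\tau k(v)=d(v)+O(\tau)$ and
$\tau h(v)=d^+(v)+O(\tau)$. Thus (\ref{good}) and (iv) give
\[
\E\df(v,\alpha)\le\frac{\Delta-d(v)}{4}+\frac{d^+(v)}{2}+O(\Delta^{4/5})
=\frac{\Delta+d^+(v)-d^-(v)}{4}+O(\Delta^{4/5}).
\]
Finally, $\sum_vd^+(v)=\sum_vd^-(v)=|E(G)|$. Hence, for some outcome,
\[
\sum_{v\in V(G)}\df(v,\alpha)\le\left(\frac\Delta4+O(\Delta^{4/5})\right)|V(G)|.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ has $n$ vertices, then $\Delta(G)<n$, and Theorem~\ref{upper} gives
$\dfc(G)\le\df(G)\le n^2/4+Cn^{9/5}$. Theorem~\ref{cyclic} gives the matching
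lower bound for both parameters.
\end{proof}

\section{Problems}

By Corollary~\ref{bipn} and Theorem~\ref{main}, the maximum deficiency of a
bipartite graph with $n$ vertices lies between $(1/8-o(1))n^2$ and
$(1/4+o(1))n^2$. If the two parts have equal size, then $\Delta\le n/2$, and
Theorem~\ref{upper} shows that $1/8$ is the correct constant.

\begin{problem}
Does every bipartite graph with $n$ vertices have deficiency at most
$(1/8+o(1))n^2$?
\end{problem}

By Theorem~\ref{girth}, Conjecture~\ref{conj1} already fails for bipartite
graphs of bounded maximum degree, but our proof needs this bound to be large.

\begin{problem}
What is the least $\Delta$ for which some graph $G$ with maximum degree
$\Delta$ satisfies $\df(G)>|V(G)|$?
\end{problem}

Our graphs with deficiency proportional to $\Delta|V(G)|$ are expanders with
added stars, which suggests that the conjecture may survive in classes with
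small separators.

\begin{problem}
Does every planar graph $G$ satisfy $\df(G)\le|V(G)|$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} N. Alon, V.D. Milman, $\lambda_1$, isoperimetric inequalities for
graphs, and superconcentrators, J. Combin. Theory Ser. B 38 (1985) 73--88.

\bibitem{AS} N. Alon, J.H. Spencer, The Probabilistic Method, 4th ed., Wiley,
2016.

\bibitem{ACP} A.S. Asratian, C.J. Casselgren, P.A. Petrosyan, Cyclic deficiency
of graphs, Discrete Appl. Math. 266 (2019); arXiv:1711.04292.

\bibitem{AK} A.S. Asratian, R.R. Kamalian, Investigation on interval
edge-colorings of graphs, J. Combin. Theory Ser. B 62 (1994) 34--43.

\bibitem{Ax} M. Axenovich, A. Gir\~ao, L. Hollom, J. Portier, E. Powierski,
M. Savery, Y. Tamitegama, L. Versteegen, A note on interval colourings of
graphs, European J. Combin. 120 (2024).

\bibitem{BHD} M. Bouchard, A. Hertz, G. Desaulniers, Lower bounds and a tabu
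search algorithm for the minimum deficiency problem, J. Comb. Optim. 17 (2009)
168--191.

\bibitem{CP} C.J. Casselgren, P.A. Petrosyan, Local measures of interval
edge-uncolorability, arXiv:2609.15873, 2026.

\bibitem{DMP} A.R. Davtyan, G.M. Minasyan, P.A. Petrosyan, On the deficiency of
complete multipartite graphs, arXiv:1912.01546, 2019.

\bibitem{GKM} K. Giaro, M. Kubale, M. Ma{\l}afiejski, On the deficiency of
bipartite graphs, Discrete Appl. Math. 94 (1999) 193--203.

\bibitem{Har} L.H. Harper, Optimal assignments of numbers to vertices, J. Soc.
Indust. Appl. Math. 12 (1964) 131--135.

\bibitem{JT} T.R. Jensen, B. Toft, Graph Coloring Problems, Wiley, 1995.

\bibitem{Kha} H.H. Khachatrian, Deficiency of outerplanar graphs, Proc. Yerevan
State Univ. Phys. Math. Sci. 51 (2017) 22--28.

\bibitem{PK} P.A. Petrosyan, H.H. Khachatrian, Interval non-edge-colorable
bipartite graphs and multigraphs, J. Graph Theory 76 (2014) 200--216;
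arXiv:1301.3811.

\bibitem{PK2} P.A. Petrosyan, H.H. Khachatrian, Further results on the
deficiency of graphs, Discrete Appl. Math. 226 (2017); arXiv:1608.00904.

\bibitem{Sch} A. Schwartz, The deficiency of a regular graph, Discrete Math.
306 (2006) 1947--1954.

\bibitem{Sev} S.V. Sevast'janov, Interval colorability of the edges of a
bipartite graph, Metody Diskret. Analiza 50 (1990) 61--72 (in Russian).

\bibitem{Viz} V.G. Vizing, On an estimate of the chromatic class of a
$p$-graph, Diskret. Analiz 3 (1964) 25--30 (in Russian).

\end{thebibliography}

\end{document}
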